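\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title[Fano varieties with no birational automorphisms]{Fano varieties of large index with no birational automorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The birational automorphism group of a Fano variety is hard to compute, and the classical methods become less effective as the index grows. Chen and Stapleton \cite{CS} proved that in every positive characteristic this group can be trivial while the index is as large as one likes. This note gives a short, self-contained proof of their theorem. The main simplification is that the singularities of the examples are never resolved. One estimate on divisorial valuations does the work of the resolution.

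Here a \textit{Fano variety} is a projective klt variety $Y$ with ample anticanonical class, and its \textit{index} is the maximal $r$ for which $-K_Y$ is numerically $r$ times an ample Weil divisor. The study of $\Bir(Y)$ by the Noether--Fano method begins in its modern form with the work of Iskovskikh and Manin on quartic threefolds \cite{IM}, which have index one. Pukhlikov has extended the method to families of index two, for example in \cite{Puk}. We prove the theorem of Chen and Stapleton in the following concrete form.

\begin{thmA}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $r\ge 3$. Put $d=r+1$ and $n=pd-2$. For a general form $s$ of degree $pd$, the hypersurface
\[
Y=\bigl(y^p=s(z_0,\dots,z_n)\bigr)\subset \PP(1,\dots,1,d)
\]
is a terminal Fano variety with $\Bir(Y)=\{1\}$, and $-K_Y\sim rH$ for an ample Cartier divisor $H$. In particular, over $k$ there are Fano varieties with trivial birational automorphism group and arbitrarily large index.
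\end{thmA}

Inseparable covers of this kind were brought into the subject by Koll\'ar \cite{Kol95}. He discovered that their resolutions can have nonzero $(n-1)$-forms even in the Fano range, and deduced that many complex hypersurfaces are not rational. The idea that the covering map is a birational invariant appears in \cite[V.5.20]{Kol96}. Chen and Stapleton determined all the $(n-1)$-forms and let $\Bir(Y)$ act on them. Their result was applied to complex hypersurfaces in \cite{CJS}; see \cite{Fia} for a recent use of Koll\'ar's forms and resolution.

Our argument also proves the two other main results of \cite{CS}, so we work in their generality. Fix a smooth hypersurface $X\subset\PP^{n+1}_k$ of degree $e\ge1$ and dimension $n\ge 3$, with $n$ even if $p=2$. Fix $d\ge1$, and let
\[
\mu\colon Y\to X
\]
be the cover obtained by taking the $p$th root of a general section $s$ of $\Oc_X(pd)$. Write $U\subset Y$ for the smooth locus and $\Oc_Y(1)=\mu^*\Oc_X(1)$, and set
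\[
r=n+2-e-(p-1)d,\qquad \Mc=\mu^*(\omega_X(pd))\cong\Oc_Y(d-r).
\]

\begin{thmB}
Suppose that $r\ge 2$. For every resolution of singularities $Z\to Y$,
\[
H^0(Z,\Omega^{n-1}_Z)\cong H^0(U,\Omega_U^{n-1})\cong H^0(X,\omega_X(pd)).
\]
\end{thmB}

Following \cite{CS}, call $\Mc$ \textit{birationally equivariant} if there are isomorphisms $g^*\Mc\to\Mc$, for $g\in\Bir(Y)$, that are compatible with composition.

\begin{corC}
Suppose that $2\le r\le d-1$. Then $\Bir(Y)=\Aut(Y)$, and this group acts faithfully on $X$, compatibly with $\mu$. The line bundle $\Mc$ is ample and birationally equivariant.
\end{corC}

\noindent The condition $2\le r\le d-1$ is exactly the range $(p-1)d\le n-e\le pd-3$ of \cite{CS}.

The covers and the forms used below are Koll\'ar's, and the plan of computing all the forms in order to recover $\mu$ is that of \cite{CS}. The proof is shortened in three places.
\begin{enumerate}
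\item In \cite{CS}, terminality is checked on a log resolution built from a chain of blow-ups whose length depends on $p$, with a separate case for $p=2$. The regularity of the forms on the resolution is quoted from \cite{Kol95}. Proposition~\ref{prop:key} proves both facts in a few lines, uniformly in $p$.
\item We compute the forms on $U$, by pairing vector fields with the forms $a\,\dd b-b\,\dd a$. This replaces the analysis of the cotangent sheaf of the resolution. Taking ratios of forms then gives Corollary C, without a general theory of equivariant line bundles.
\item For Theorem A we take $X=\PP^n$. A count of cubic monomials replaces the theorem of Matsumura and Monsky \cite{MM} on automorphisms of general hypersurfaces.
\end{enumerate}

\medskip
\noindent\textbf{Outline and conventions:} In \S1 we bound the order of a differential form along a divisor. In \S2 the bound is applied at the singular points of $Y$. In \S3 we find all $(n-1)$-forms and deduce Theorem B, Corollary C and Theorem A. The field $k$ is always algebraically closed of characteristic $p>0$, and $\Bir$ and $\Aut$ denote abstract groups. We write $\Omega^q$ for $\bigwedge^q\Omega$.

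\section{Orders of differential forms along divisors}

This section fixes terminology and records the one inequality that we need.

Let $Y$ be a normal projective variety with function field $K$. A \textit{divisor over} $Y$ is a prime divisor $E$ on a normal variety $W$ equipped with a birational map $W\dra Y$. This map is defined at the generic point of $E$, and the closure of the image of that point is the \textit{center} of $E$. Let $R=\Oc_{W,E}\subset K$, with valuation $v$ and uniformizer $t$. Since $W$ is smooth at the generic point of $E$, the module $\Omega^q_{R/k}$ is free. For a rational $q$-form $\alpha$ we set
\[
v(\alpha)=\sup\{j\in\mathbb Z : \alpha\in t^j\,\Omega^q_{R/k}\}.
\]
A rational form on a smooth variety is regular if and only if its order along every prime divisor of that variety is nonnegative.

\begin{lemma}\label{lem:log}
For $h_1,\dots,h_q\in K^*$,
\[
v(\dd h_1\wedge\dots\wedge \dd h_q)\ge v(h_1)+\dots+v(h_q)-1.
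\]
\end{lemma}

\begin{proof}
Write $h_j=u_jt^{v(h_j)}$ with $u_j\in R^*$, so that $\dd h_j/h_j=\dd u_j/u_j+v(h_j)\,\dd t/t$. As $\dd t\wedge \dd t=0$, the wedge product of these forms has at most a simple pole.
\end{proof}

This is the standard computation with logarithmic poles that underlies bounds for discrepancies on smooth varieties (cf.\ \cite[\S2.1]{Kol13}). We recall how. Suppose that $\omega_Y$ is invertible, with generator $\theta$ at the generic point of the center $C$ of $E$. Then $v(\theta)$ is the discrepancy of $E$, and $Y$ is \textit{terminal} if $v(\theta)>0$ whenever $C$ has codimension at least two. This inequality is automatic if $C$ meets the smooth locus. Indeed, at a general point of $C$ there are local coordinates $x_1,\dots,x_n$ with $x_1,x_2$ vanishing on $C$, and the lemma gives $v(\dd x_1\wedge\dots\wedge\dd x_n)\ge1$.

\section{\texorpdfstring{$p$}{p}-cyclic covers and their singularities}

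We now return to the setting of the introduction. After recalling Koll\'ar's construction (\cite{Kol95}, \cite[V.5]{Kol96}), we show that $Y$ is terminal and that his forms have no poles on any smooth birational model.

Let $\LL\to X$ be the total space of $\Oc_X(d)$. The cover $Y\subset\LL$ is defined by $y^p=s$, where $y$ is the tautological section. The map $\mu$ is finite and bijective, and
\begin{equation}\label{eq:push}
\mu_*\Oc_Y=\bigoplus_{j=0}^{p-1}\Oc_X(-jd)\,y^j.
\end{equation}

Near a point $x\in X$, choose local coordinates $x_1,\dots,x_n$ centered at $x$ and a trivialization of $\Oc_X(d)$. Then $s$ and $y$ become functions, and we put $s_i=\partial s/\partial x_i$. A change of trivialization multiplies $s$ by the $p$th power of a unit, so the ideal $(s_1,\dots,s_n)$ is independent of the choices. The point $x$ is \textit{critical} if all the $s_i$ vanish there. A critical point is \textit{nondegenerate} if the Hessian matrix $(\partial s_i/\partial x_j)$ is invertible at $x$. By Nakayama's lemma this means that
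\begin{equation}\label{eq:nondeg}
(s_1,\dots,s_n)=(x_1,\dots,x_n)\quad\text{in }\Oc_{X,x}.
\end{equation}

\begin{lemma}[Koll\'ar]\label{lem:general}
All critical points of a general $s$ are nondegenerate.
\end{lemma}

\begin{proof}
Fix $x\in X$. Since $pd\ge2$, the map $H^0(X,\Oc_X(pd))\to\Oc_{X,x}/\mf_x^3$ is onto. A degenerate critical point at $x$ requires the linear part of $s$ to vanish, and also the Hessian determinant of the quadratic part. This determinant is not identically zero: consider $x_1x_2+x_3x_4+\cdots$, with a last term $x_n^2$ if $n$ is odd (in which case $p\ne2$). So the sections with a degenerate critical point at $x$ have codimension $n+1$, while $x$ moves in dimension $n$.
\end{proof}

Since $\dd(y^p-s)=-\dd s$, the singular points of $Y$ are the points above the critical points. By \eqref{eq:nondeg} there are finitely many. The hypersurface $Y\subset\LL$ is therefore normal by Serre's criterion, and a line bundle on $Y$ has the same sections over $U$ as over $Y$. By adjunction,
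\[
\omega_Y\cong\mu^*\bigl(\omega_X((p-1)d)\bigr)\cong\Oc_Y(-r).
\]

The vector field $\partial/\partial y$ kills $y^p-s$, so it is tangent to $Y$. Hence
\[
\ker(\dd\mu\colon T_U\to\mu^*T_X|_U)=T_{\LL/X}|_U\cong\Oc_U(d).
\]
Tensor with $\omega_U\cong\Oc_U(-r)$ and identify $T_U\otimes\omega_U$ with $\Omega_U^{n-1}$ by contraction. The result is an exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow\Mc|_U\longrightarrow\Omega_U^{n-1}\longrightarrow\mu^*T_X(-r)|_U.
\end{equation}
In this way we regard sections of $\Mc$ as rational $(n-1)$-forms. In the local coordinates above, $\omega_Y$ is generated by the Poincar\'e residue $\theta=\dd y\wedge\eta$, where
\begin{equation}\label{eq:eta}
\eta=(-1)^i\,\frac{\dd x_1\wedge\dots\wedge\widehat{\dd x_i}\wedge\dots\wedge\dd x_n}{s_i}.
\end{equation}
Any $i$ for which $s_i$ is not identically zero gives the same form $\eta$, because $\sum s_j\,\dd x_j=0$ on $Y$. Contracting $\theta$ with $\partial/\partial y$ gives $\eta$, so $\eta$ is a local generator of $\Mc$.

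The next proof uses the freedom to choose $i$ after the valuation has been given.

\begin{proposition}\label{prop:key}\
\begin{enumerate}
\item The variety $Y$ is terminal.
\item If $W$ is smooth and $g\colon W\dra Y$ is birational, then $g^*\alpha$ is a regular $(n-1)$-form on $W$ for every $\alpha\in H^0(Y,\Mc)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both statements can be checked one divisor over $Y$ at a time. If the center meets $U$, then (1) was checked in \S1, and (2) holds because $\alpha$ is a regular form on $U$.

So let $v$ be the valuation of a divisor whose center is a singular point $P$. Take coordinates centered at $\mu(P)$ and put $m=\min_j v(x_j)\ge1$. By \eqref{eq:nondeg} there is an $i$ with $v(s_i)=m$. Use this $i$ in \eqref{eq:eta}. Since $\dd y=\dd(y-y(P))$ and $v(y-y(P))\ge1$, Lemma~\ref{lem:log} gives
\begin{align*}
v(\eta)&\ge (n-1)m-1-m=(n-2)m-1\ge0,\\
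v(\theta)&\ge 1+(n-1)m-1-m=(n-2)m>0.
\end{align*}
The second line proves (1). The first proves (2), as $\alpha\in\Oc_{Y,P}\cdot\eta$.
\end{proof}

\section{The space of \texorpdfstring{$(n-1)$}{(n-1)}-forms and the action of \texorpdfstring{$\Bir(Y)$}{Bir(Y)}}

It remains to see that every $(n-1)$-form on $U$ is a section of $\Mc$, and to draw the consequences. As in \cite[\S3]{CS}, the reason is that a negative twist of $\mu^*T_X$ has no sections.

\begin{proposition}\label{prop:forms}
If $r\ge2$, then $H^0(U,\Omega_U^{n-1})=H^0(Y,\Mc)=\mu^*H^0(X,\Oc_X(d-r))$.
\end{proposition}

\begin{proof}
For the first equality it suffices, by \eqref{eq:seq}, to show that every section $\xi$ of $\mu^*T_X(-r)$ over $U$ is zero. The bundle $\Omega_X(2)$ is generated by the global sections
\[
a\,\dd b-b\,\dd a=a^2\,\dd(b/a),
\]
where $a$ and $b$ are linear forms. Pairing one of these with $\xi$ gives an element of $H^0(U,\Oc_U(2-r))=H^0(Y,\Oc_Y(2-r))$. If $r>2$, this element is zero. If $r=2$, it is a constant that vanishes on $U\cap(a=b=0)$. This set is nonempty, since $(a=b=0)\subset Y$ has dimension at least $n-2\ge1$ and $Y\setminus U$ is finite. So all the pairings vanish, and $\xi=0$.

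The second equality follows from \eqref{eq:push}, because $d-r-jd<0$ for $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
A regular form on $Z$ is regular on $U$, since $Z\to Y$ is an isomorphism over the complement of a subset of $Y$ of codimension at least two. Conversely, a regular $(n-1)$-form on $U$ is regular on $Z$ by Propositions~\ref{prop:forms} and~\ref{prop:key}(2). Finally, $\Oc_X(d-r)\cong\omega_X(pd)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
As $d-r\ge1$, the bundle $\Mc$ is ample and globally generated, and a basis $\phi_0,\dots,\phi_N$ of $H^0(X,\Oc_X(d-r))$ embeds $X$ in $\PP^N$. By Proposition~\ref{prop:forms}, the corresponding forms $\alpha_0,\dots,\alpha_N$ are a basis of $V=H^0(U,\Omega_U^{n-1})$. They satisfy $\alpha_j=(\phi_j/\phi_0)\,\alpha_0$.

Let $g\in\Bir(Y)$. Proposition~\ref{prop:key}(2), applied with $W=U$ to $g$ and to $g^{-1}$, shows that $g^*V=V$. So $g^*\alpha_j=\sum_l a_{jl}\alpha_l$ for an invertible matrix $A=(a_{jl})$. Taking ratios gives
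\[
g^*\Bigl(\frac{\phi_j}{\phi_0}\Bigr)=\frac{\sum_l a_{jl}\phi_l}{\sum_l a_{0l}\phi_l},
\qquad\text{that is,}\qquad \mu\circ g=A\circ\mu.
\]
Thus $A$ restricts to an automorphism of $X$. Since $Y$ is the normalization of $X$ in $k(Y)$, the birational map $g$ lying over this automorphism is itself an automorphism. The homomorphism $g\mapsto A|_X$ is injective because $\mu$ is bijective.

Lastly, $\Mc|_U$ is the subsheaf of $\Omega_U^{n-1}$ generated by its global sections. Pullback of forms by the automorphism $g$ therefore restricts to an isomorphism $g^*\Mc|_U\to\Mc|_U$. These isomorphisms extend to $Y$ by normality, and they respect composition by the chain rule.
\end{proof}

For Theorem A we must exclude linear symmetries of $s$ modulo $p$th powers. We use a dimension count, in the spirit of \cite{MM}; in our range a very crude one is enough. Let $S_j$ denote the space of forms of degree $j$ in $z_0,\dots,z_n$.

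\begin{lemma}\label{lem:stab}
Suppose that $n\ge4$ and $pd\ge7$, and let $s\in S_{pd}$ be general. If $A\in\GL_{n+1}(k)$ and $s\circ A-s$ is a $p$th power, then $A$ is scalar.
\end{lemma}

\begin{proof}
The $p$th powers form a linear subspace $F\subset S_{pd}$. In any linear coordinates it is spanned by the monomials whose exponents are all divisible by $p$. We claim that for each nonscalar $A$ the linear subspace
\[
\Sigma_A=\{f\in S_{pd}: f\circ A-f\in F\}
\]
has codimension greater than $(n+1)^2=\dim\GL_{n+1}$. Granting this, the pairs $(A,f)$ with $A$ nonscalar and $f\in\Sigma_A$ form an algebraic set of dimension less than $\dim S_{pd}$, and the lemma follows.

Some nonzero vector is not an eigenvector of $A$, so we may choose a basis $e_0,\dots,e_n$ with $Ae_0=e_1$. In the dual coordinates, the linear form $z_0\circ A$ does not involve $z_0$. Let $T=z_0^{pd-3}S_3$ and take $f\in T$. Every monomial of $f$ has degree at least $pd-3\ge4$ in $z_0$, while every monomial of $f\circ A$ has degree at most $3$ in $z_0$. There is no cancellation in $f\circ A-f$, so $T\cap\Sigma_A\subset T\cap F$. The space $T\cap F$ has dimension at most $n+1$, as the only monomials it can contain are $z_0^{pd-p}z_i^p$ for $0\le i\le n$. Since $n\ge4$,
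\[
\operatorname{codim}\Sigma_A\ge\binom{n+3}{3}-(n+1)>(n+1)(n+2)-(n+1)=(n+1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $e=1$, so that $X=\PP^n$, with $d=r+1\ge4$ and $n=pd-2$. Then $n\ge6$, $pd\ge8$, and $n$ is even if $p=2$. Moreover,
\[
n+2-e-(p-1)d=d-1=r,
\]
so the two uses of the letter $r$ agree. Choose $s$ as in Lemmas~\ref{lem:general} and~\ref{lem:stab}. The complement of the vertex in $\PP(1,\dots,1,d)$ is $\LL$, so the hypersurface in the theorem is our cover $Y$. It is terminal by Proposition~\ref{prop:key}(1), and $\omega_Y\cong\Oc_Y(-r)$ with $\Oc_Y(1)$ an ample line bundle. Hence $Y$ is Fano of index at least $r$.

Let $g\in\Bir(Y)$. By Corollary C, $g$ is an automorphism lying over the projective transformation given by some $A\in\GL_{n+1}(k)$. It therefore induces an automorphism of the graded ring $\bigoplus_j H^0(Y,\Oc_Y(j))$ that extends $f\mapsto f\circ A$. By \eqref{eq:push}, the piece of degree $d$ is $ky\oplus S_d$, so $y\mapsto cy+h$ with $c\in k^*$ and $h\in S_d$. Raising to the $p$th power gives
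\[
s\circ A=c^ps+h^p.
\]
Choose $\lambda\in k^*$ with $\lambda^dc=1$. Then $s\circ(\lambda A)-s=(\lambda^dh)^p$, so $A$ is scalar by Lemma~\ref{lem:stab}. Thus $g$ acts trivially on $\PP^n$, and $g=1$ by Corollary C.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJS}
{\sc N.~Chen, L.~Ji, and D.~Stapleton}, {\em Fano hypersurfaces with no finite order birational automorphisms}, arXiv:2208.07396 (2022).

\bibitem{CS}
{\sc N.~Chen and D.~Stapleton}, {\em Higher index Fano varieties with finitely many birational automorphisms}, Compos. Math., 158 (2022); arXiv:2110.09568. Numbering refers to the arXiv version.

\bibitem{Fia}
{\sc E.~Fiammengo}, {\em Hypersurfaces that are far from ruled}, arXiv:2611.22972 (2026).

\bibitem{IM}
{\sc V.~A. Iskovskikh and Yu.~I. Manin}, {\em Three-dimensional quartics and counterexamples to the L\"uroth problem}, Mat. Sb., 86(128) (1971), pp.~140--166.

\bibitem{Kol95}
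{\sc J.~Koll\'ar}, {\em Nonrational hypersurfaces}, J. Amer. Math. Soc., 8 (1995), pp.~241--249.

\bibitem{Kol96}
{\sc J.~Koll\'ar}, {\em Rational curves on algebraic varieties}, vol.~32 of Ergebnisse der Mathematik und ihrer Grenzgebiete, Springer-Verlag, Berlin, 1996.

\bibitem{Kol13}
{\sc J.~Koll\'ar}, {\em Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, vol.~200 of Cambridge Tracts in Mathematics, Cambridge University Press, 2013.

\bibitem{MM}
{\sc H.~Matsumura and P.~Monsky}, {\em On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ., 3 (1963/64), pp.~347--361.

\bibitem{Puk}
{\sc A.~V. Pukhlikov}, {\em Birational geometry of Fano hypersurfaces of index two}, Math. Ann., 366 (2016), pp.~721--782.

\end{thebibliography}

\end{document}
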